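\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ntt}[thm]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\PGL}{PGL}
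\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\title[The Rost invariant for $\E_7$]{The Rost invariant for $\E_7$ over semilocal rings and over fields of dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Rost's conjecture on parabolic subgroups of strongly inner groups of type $\E_7$ over every semilocal ring in which $6$ is invertible. Over fields of characteristic not $2$ and cohomological $2$-dimension at most $3$, we show that the Rost invariant determines a torsor under split $\E_7$, isotropic or not, whenever its mod-$3$ component vanishes. The bound $3$ is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G_0$ be the split simply connected group of type $\E_7$. A $G_0$-torsor $\xi$ gives a twisted group $G={}_\xi(G_0)$ and varieties $X_1,\dots,X_7$ of maximal parabolic subgroups. Finding a point on $X_i$ is a nonlinear problem. Rost conjectured that over a field it is governed by an element of an abelian group, the Rost invariant $r(\xi)$. This element has two components,
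\[
r_2(\xi)\in H^3(k,\Z/4\Z(2))\quad\text{and}\quad r_3(\xi)\in H^3(k,\Z/3\Z(2)).
\]
In this article a \emph{symbol} is the image $(a,b,c)$ in the first group of a cup product of three square classes of units. The closest earlier results are these.
\begin{itemize}
\item The Rost invariant of $G_0$ has trivial kernel (\cite{Ga01}, \cite{Ch}).
\item Garibaldi, Petrov and Semenov proved Rost's conjecture over fields \cite[Theorems 10.10 and 10.18]{GPS}. The variety $X_7$ has a point iff $r_2(\xi)$ is a symbol. Up to extensions of odd degree, $X_1$ has a point iff $r_2(\xi)$ is a sum of two symbols with a common slot.
\item Geldhauser, Henke and Zhykhovich showed that the common slot is automatic in the last criterion \cite[\S4]{GHZ}.
\item Panin and Petrov proved, for most exceptional flag varieties over a regular local ring containing an infinite perfect field, that a point over the fraction field forces a point over the ring \cite{PP}. Their theorem does not cover $X_7$.
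\item In cohomological dimension $3$, the Rost kernel of many classical groups has been studied in \cite{Pr}, \cite{Hu} and \cite{PS}.
\end{itemize}
The criteria of \cite{GPS} and \cite{GHZ} are statements about fields, and they do not distinguish between anisotropic torsors. We extend them in both respects, using two ways of modifying torsors over curves.

\subsection*{First method: conics}
Given a map from a conic to $X_1$, we twist $G$ along a subgroup of type $\A_1$ so that the degree of the map drops (Lemma~\ref{descent}). The model for this is Rost's algorithm for quadratic forms over function fields of conics \cite{Ro}.

\subsection*{Second method: the projective line}
A point of odd degree on $X_7$ defines a modification of the trivial torsor on $\PP^1$. For reasons of parity the result is unstable, and its canonical reduction gives a rational point. This proves Springer's theorem for $X_7$ over all semilocal rings (Theorem~\ref{springer}). For fields that statement is due to Gille and Semenov \cite[Corollary 3.5]{GS}; see also \cite[\S9]{GPS}.

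\subsection*{Applications}
Let $R$ be a semilocal ring in which $2$ is invertible. It need not be reduced or Noetherian, and it need not contain a field. In Section~\ref{rings} we define $r_2$ over $R$, and also $r_3$ if $3$ is invertible. Theorems~\ref{X7} and~\ref{X1} say:
\begin{itemize}
\item \emph{$X_7(R)\ne\emptyset$ iff $r_2(\xi)$ is a symbol.}
\item \emph{If $3$ is invertible, then $X_1(R)\neq\emptyset$ iff $r_3(\xi)=0$ and $r_2(\xi)$ is a sum of two symbols with a common slot.}
\end{itemize}
No extension of $R$ is needed. Table~\ref{dict} gives the criteria for all seven varieties. As a consequence we settle the case of $X_7$ left open in \cite{PP}, in characteristic not $2$ (Corollary~\ref{regular}). The passage from fields to rings combines Theorem~\ref{springer} with Hoobler's lifting argument \cite{Hoo} and known cases of the Grothendieck--Serre conjecture.

Theorem~\ref{inj} concerns anisotropic groups as well:
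\begin{itemize}
\item \emph{Over a field $k$ with $\operatorname{char}k\ne2$ and $\operatorname{cd}_2k\le3$, the Rost invariant is injective on the set of $G_0$-torsors with $r_3=0$.}
\end{itemize}
The same statement over all fields is false, already when $\operatorname{cd}_2k=4$ (Example~\ref{sharp}).

Two restrictions remain. Apart from Theorem~\ref{springer} we do not treat residue characteristic $2$, and we do not prove injectivity when $r_3\ne0$.

\section{Background on groups of type $\E_7$}

\begin{ntt}
Except in Section~\ref{odd}, $2$ is invertible in all rings and groups of type $\E_7$ are simply connected. Simple roots are numbered as in Bourbaki. The groups ${}_\xi(G_0)$ are called \emph{strongly inner}. The letter $k$ denotes a field. In proofs we assume $k$ infinite, since all our torsors are trivial over finite fields. We write $\HH$ for the hyperbolic plane, $\pf a=\langle1,-a\rangle$, and
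\[
q_{a,b,c,d,e}=\pf a\otimes\langle -b,-c,bc,d,e,-de\rangle .
\]
This form is Witt equivalent to $\pf{a,b,c}-\pf{a,d,e}$.
\end{ntt}

\subsection*{Rost invariant}

\begin{ntt}\label{rost}
We use the following facts over fields from \cite{GMS} and \cite[\S31]{KMRT}. The Rost invariant is compatible with twisting, and with restriction to simple subsystem subgroups of a group of type $\E_7$. For a quaternion algebra $Q$ it is the injection $\lambda\mapsto(\lambda)\cup[Q]$ on $H^1(k,\SL_1(Q))=k^\times/\Nrd Q^\times$. For $\Spin(q)$ it is the Arason invariant $e_3$ of the difference of the two forms. For a strongly inner $G={}_\xi(G_0)$ it vanishes on classes coming from the center, so $r(G):=r(\xi)$ depends only on $G$.

Let $C$ be the conic of a quaternion algebra $H$. The kernel of restriction from $H^3(k,\Q/\Z(2))$ to $k(C)$ is $k^\times\cup[H]$, see \cite{Pe}. An anisotropic skew-hermitian form over $H$ stays anisotropic over $k(C)$ \cite{PSS}. In particular, two such forms that become isometric over $k(C)$ are isometric.
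\end{ntt}

\subsection*{Isotropic groups}

\begin{ntt}\label{iso}
Let $G$ be strongly inner over $k$ with $r_3(G)=0$.
\begin{enumerate}
\item If $r_2(G)$ is a symbol, then $G$ comes from a $\mathrm G_2$-torsor, so it has a parabolic subgroup of type $\{1,6,7\}$. If $r_2(G)=0$, it is split \cite[Corollary 10.11]{GPS}.
\item If $G$ is isotropic, then $X_1(k)\ne\emptyset$. Indeed, the only other possible Tits index \cite{Ti66} has anisotropic kernel $\E_6$, and there $r_3\neq0$. The derived Levi subgroup of a parabolic of type $1$ is $\Spin(q)$, where $q\in I^3k$ has dimension $12$ and $e_3(q)=r(G)$.
\item In (2), the form $q$ is similar to some $q_{a,b,c,d,e}$ by Pfister's theorem. Its similarity class is determined by $e_3(q)$ \cite{Hof}, and it determines $G$ \cite{Ti66}.
\end{enumerate}
\end{ntt}

\section{Subgroups of types $\A_1$ and $\A_2$}

Let $G$ be any group of type $\E_7$ over $k$, with Tits algebra $A$.

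\begin{ntt}\label{sub}
Let $\alpha_0$ be the negative of the highest root. An \emph{$\A_1$-subgroup}, resp.\ an \emph{$\A_2$-subgroup}, is a $k$-subgroup that is geometrically conjugate to the subsystem subgroup with base $\{\alpha_0\}$, resp.\ $\{\alpha_0,\alpha_1\}$. Its centralizer is the simply connected subsystem subgroup of type $\D_6$, resp.\ $\A_5$, on the vertices $\{2,\dots,7\}$, resp.\ $\{2,4,5,6,7\}$.

Since $-1$ lies in the Weyl group, every geometric automorphism of such a subgroup $D$ is induced by $G$. Hence, if $\zeta\in H^1(k,G)$ and ${}_\zeta G$ has an $\A_j$-subgroup isomorphic to $D$, then \emph{$\zeta$ comes from $H^1(k,Z_G(D))$}.
\end{ntt}

\begin{ntt}\label{twist}
Let $S=\SL_1(Q)$ be an $\A_1$-subgroup. Its centralizer is $M=\Spin(B,\sigma)$ with $\deg B=12$. Under $M\times S$ one has
\[
56=(12,2)+(32,1),\qquad 133=(66,1)+(1,3)+(32',2).
\]
So $[B]=[A]+[Q]$, and the two components of the Clifford algebra have classes $[A]$ and $[Q]$. The three subgroups of order $2$ in the center of $M$ are $Z(G)$, $Z(S)$ and $Z'=\ker(M\to\SO(B,\sigma))$. If $Q$ is split, $M$ is the derived Levi subgroup of a parabolic of type $1$.

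For $\lambda\in k^\times$, let $G^{S,\lambda}$ be the twist of $G$ by $(\lambda)\in H^1(k,Z(S))$. Equivalently, it is the twist by $(\lambda)\in H^1(k,Z')$. It contains $S$, and a second twist by $\lambda$ returns $G$. Its isomorphism class depends only on $\lambda$ modulo $\Nrd Q^\times$. If $G$ is strongly inner, then
\[
r(G^{S,\lambda})=r(G)+(\lambda)\cup[Q].
\]
\end{ntt}

\begin{lem}\label{orient}
A class in $H^1(k,M)$ with trivial image in $H^1(k,\Or(B,\sigma))$ comes from $H^1(k,Z')$.
\end{lem}
\begin{proof}
The kernel of $H^1(k,\SO(B,\sigma))\to H^1(k,\Or(B,\sigma))$ is trivial if $B$ is split. Otherwise it has one nontrivial element, which interchanges the two Clifford components. Their Brauer classes are then distinct, and twisting by an $M$-torsor preserves each of them. So our class is trivial in $H^1(k,\SO(B,\sigma))$.
\end{proof}

The next lemma is standard, cf.\ \cite{Ch}.

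\begin{lem}\label{opp}
Let $G$ be anisotropic and $K/k$ quadratic. Every maximal parabolic subgroup $P$ of $G_K$ is opposite to its conjugate $\bar P$. If $P$ has type $1$, the centers of the unipotent radicals of $P$ and $\bar P$ generate an $\A_1$-subgroup of $G$ split by $K$.
\end{lem}
\begin{proof}
The $k$-group $P\cap\bar P$ contains a maximal $k$-torus $T$ of $G$. There is a unique cocharacter $\gamma$ of $T/Z(G)$ that defines $P$ and is conjugate to a fundamental coweight. The sum $\gamma+\bar\gamma$ is defined over $k$, so it is zero. For type $1$, the two centers are then opposite root subgroups.
\end{proof}

Part (1) below reflects the fact that three general extremal elements generate $\mathfrak{sl}_3$ \cite{CSUW}.

\begin{lem}\label{A2}
Let $S$ be an $\A_1$-subgroup of $G$.
\begin{enumerate}
\item If $G$ is strongly inner and $X_1(k)\neq\emptyset$, then $S$ lies in a quasi-split $\A_2$-subgroup $D$. Every field that splits $D$ splits $S$ and $G$.
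\item If a quadratic field extension $L/k$ splits $S$ and $G$, then $S$ lies in an $\A_2$-subgroup $\SU(h)$, where $h$ is a hermitian form of rank $3$ over $L/k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Over $\bar k$, choose an $\A_2$-subgroup $D\supset S$. The identity component of its normalizer in $M$ is $Z_G(D)\cdot Z_D(S)^\circ$, of dimension $36$. So the $M$-conjugates of $D$ form a family of dimension $30$. Each has a $3$-dimensional variety of root subgroups, and is generated by $S$ and a general one of these. The variety of all root subgroups of $G$ is $X_1$, of dimension $33$. Hence $S$ and a general root subgroup generate an $\A_2$-subgroup.

As $X_1(k)$ is dense, we can take this root subgroup over $k$. Its normalizer in the resulting group $D$ is a Borel subgroup. If $D$ is split, so is $S$, and $G$ has a parabolic of type $3$. A strongly inner group with such a parabolic is split.

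(2) The group $M_L$ is split, and its parabolics of type $3$ form a self-opposite class. By density of rational points on the Weil restriction, one of them is opposite to its conjugate. The intersection of the two is a $k$-group $N\cdot T$, where $N$ has type $\A_5$ and $T$ is the norm one torus of $L$. The $\A_2$-subgroup $Z_G(N)^\circ$ contains $S\cdot T$. It is split by $L$, and it is of outer type because $T$ is not split.
\end{proof}

\section{Descent along a conic}

Let $H$ be a quaternion division algebra with conic $C$. We embed $X_1$ in $\PP(\g)$, where $\g=\operatorname{Lie}G$, as the variety of root lines. A morphism $\phi\colon C\to X_1$ corresponds to a line subbundle $\cL\subset\g\otimes\cO_C$. Its \emph{degree} is $-\deg\cL\ge0$.

\begin{lem}\label{descent}
Let $G$ be an anisotropic group of type $\E_7$, let $\phi\colon C\to X_1$ be a morphism, and let $K/k$ be a quadratic extension splitting $H$. There is an $\A_1$-subgroup $S=\SL_1(Q)$ split by $K$ for which one of the following holds:
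\begin{enumerate}
\item $Q\simeq H$;
\item there is $\lambda\in k^\times$ such that $(\lambda)\cup[Q]$ vanishes over $k(C)$ and the variety $X_1$ of $G^{S,\lambda}$ receives a morphism from $C$ of degree $\deg\phi-4$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $p\in C$ with residue field $K$ and completed local ring $\cO=K[[t]]$. Let $P=\phi(p)$ and let $S$ be given by Lemma~\ref{opp}. Over $K$, the coroot $\gamma$ of $S$ defining $P$ gives a grading $\g_{-2}\oplus\dots\oplus\g_2$, and $\phi(p)$ is the line $\g_2=Kx$. The unipotent radical $\bar U$ of $\bar P$ is $\gamma$-equivariantly the variety $\g_{-2}\times\g_{-1}$. The first factor is its center and lies in $S$.

Over $\cO$ the bundle $\cL$ is generated by $ux$, with $u\in\bar U(\cO)$ and $u\equiv1\bmod t$. Write $u=zu'$, where $z$ is central in $\bar U$ and $u'\in t\g_{-1}\otimes\cO$. Then $u''=\gamma(t)u'\gamma(t)^{-1}$ lies in $\bar U(\cO)$. With $g=z\gamma(t)^{-1}\in S(K((t)))$ we get
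\begin{equation}\label{drop}
ux=t^2\cdot g\,u''x .
\end{equation}

Let $\cM\subset Q\otimes k(C)$ be the right $Q\otimes\cO_C$-module that equals $Q\otimes\cO_C$ away from $p$ and has completion $g(Q\otimes\cO)$ at $p$. Its generators of reduced norm $1$ form a generically trivial $S$-torsor $\cE$ over $C$. The twist of $\g$ by $\cE$ is the lattice that equals $\g\otimes\cO_C$ away from $p$ and has completion $g(\g\otimes\cO)$ at $p$. By \eqref{drop}, the saturation of $\cL$ in this lattice is $\cL(2p)$.

Since $\cM$ has degree $0$, it has a nonzero section $s$ by Riemann--Roch. The algebra $Q$ is a division algebra because $G$ is anisotropic. Assume $Q\not\simeq H$. Then $Q\otimes k(C)$ is still a division algebra, so $s$ is invertible. The subsheaf $s(Q\otimes\cO_C)$ has the same rank and degree as $\cM$, so it equals $\cM$. Thus $\Nrd s$ has no zeros or poles, say $\Nrd s=\lambda^{-1}\in k^\times$.

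Therefore $\cE$ is the constant torsor $\{\Nrd=\lambda\}$. It is generically trivial, and $\cL(2p)$ defines the morphism required in (2).
\end{proof}

To work over rings we first need the criterion for $X_1$ over a field, without extension of scalars.

\begin{prop}\label{field}
Let $G$ be strongly inner over $k$ with $r(G)=(a,b,c)+(a,d,e)$. Then $X_1(k)\ne\emptyset$. Consequently $G$ is determined up to isomorphism by $r(G)$.
\end{prop}
\begin{proof}
By \ref{iso} it suffices to show that $G$ is isotropic, and we may assume that $H=(a,d)$ is a division algebra. Over $k(C)$ the invariant is a symbol, so $G_{k(C)}$ has a parabolic of type $\{1,6,7\}$. In particular there is a morphism $C\to X_1$. We induct on its least possible degree, keeping $a,b,c,d$ fixed and letting $e$ and $G$ vary.

Suppose that $G$ is anisotropic, and let $S=\SL_1(Q)$ be given by Lemma~\ref{descent}. Here $[B]=[Q]$. If $Q\simeq H$, then $\sigma$ is isotropic over $k(C)$, since $G_{k(C)}$ has rank at least $3$. By \ref{rost} it is isotropic over $k$, a contradiction.

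So we are in case (2) of the lemma. Put $G_1=G^{S,\lambda}$. By \ref{rost} we can write $(\lambda)\cup[Q]=(a,d,ee_1)$, and then $r(G_1)=(a,b,c)+(a,d,e_1)$. By induction $G_1$ is isotropic. Let $G'$ be the isotropic strongly inner group with form $q=q_{a,b,c,d,e}$. We show that $G\simeq G'$, which is again a contradiction.

By Lemma~\ref{A2}(1), $S$ lies in a quasi-split $\A_2$-subgroup $D$ of $G_1$. As $S$ is not split, $D$ is of outer type, attached to a quadratic field $L$. This field splits $Q$ and $G_1$. So it kills $r(G')$ and splits $G'$. Lemma~\ref{A2}(2), applied to a split $\A_1$-subgroup of $G'$, gives an $\A_2$-subgroup of $G'$ isomorphic to $D$. By \ref{sub}, $G'={}_\eta G_1$ for some $\eta\in H^1(k,N)$, where $N=Z_{G_1}(D)$.

The centralizer of a split $\A_1$-subgroup of $D$ is $\Spin(q_1)$ with $q_1=q_{a,b,c,d,e_1}$. Its subgroup $N$ fixes a pair of complementary totally isotropic subspaces that are conjugate over $L/k$. So $N=\SU(h)$ for a hermitian form $h$ with trace form $q_1$. An $N$-torsor is determined by its hermitian form, hence by the trace form of that. For $\eta$ the trace form is similar to $q$. After multiplying $\eta$ by a class from $Z(G_1)=\{\pm1\}\subset N$, we may assume that it equals $q$.

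The Witt class of $q-q_1$ is a scalar multiple of $\pf{a,d,ee_1}$. Hence $\eta$ dies over the function field of the conic of $Q$. Now view $\eta$ in $H^1(k,M)$, where $M=Z_{G_1}(S)\supset N$. By \ref{rost} its image in $H^1(k,\Or(B,\sigma))$ is trivial. By Lemma~\ref{orient}, $G'\simeq G_1^{S,\lambda'}$ for some $\lambda'$. Comparing Rost invariants gives $\lambda'/\lambda\in\Nrd Q^\times$. Thus $G'\simeq G_1^{S,\lambda}\simeq G$.
\end{proof}

\section{Extensions of odd degree}\label{odd}

\begin{thm}\label{springer}
Let $R$ be any semilocal ring, $G$ a semisimple $R$-group of type $\E_7$, and $R'$ a finite \'etale $R$-algebra of odd degree $n$. If $X_7(R')\ne\emptyset$, then $X_7(R)\neq\emptyset$.
\end{thm}
\begin{proof}
We may take $G$ adjoint. There is a monogenic \'etale extension $R_1/R$ of odd degree whose residue fields all have more than $n$ elements. Then $R'\otimes R_1$ is monogenic over $R_1$. So we may assume that $Z=\Spec R'$ is closed in $\mathbb A^1_R\subset\PP^1_R$.

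The coweight $\omega=\omega_7^\vee$ is minuscule. Thus $X_7$ is the corresponding Schubert variety in the affine Grassmannian, and each $x\in X_7(R')$ defines a $G$-torsor $\cE_x$ on $\PP^1_R$, trivialized away from $Z$. Explicitly, the completion along $Z$ is $R'[[t]]$, and one glues by $\gamma(t)^{-1}$, where $\gamma$ is a cocharacter of type $\omega$ defining $x$. The construction commutes with base change.

On a geometric fiber, $\cE_x$ is induced from $\cO(1)$ by a dominant coweight congruent to $n\omega$ modulo coroots. This coweight is nonzero because $n$ is odd. Hence $H^1(\ad\cE_x)=0$ iff the coweight is $\omega$, and then
\begin{equation}\label{adj}
\ad\cE_x\simeq\cO(1)^{27}\oplus\cO^{79}\oplus\cO(-1)^{27}.
\end{equation}
Call $x$ \emph{good} on the fiber in this case. This is an open condition.

There is a good point over every field over which $G$ is split. Indeed, $2\omega$ is a sum of three orthogonal coroots, so there is a homomorphism $\PGL_2\to G$ sending the fundamental coweight to $\omega$. Write $n=2m+1$ and let $y$ be the coordinate on $\mathbb A^1$. The kernel of
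\[
\cO^2\to\cO_Z,\qquad (u,v)\mapsto u+y^{m+1}v,
\]
contains no nonzero pair of polynomials of degree less than $m$. So it is $\cO(-m)\oplus\cO(-m-1)$. This modification for $\PGL_2$ induces a good one for $G$.

It follows that there is a good point over each residue field $\kappa$ of $R$. If $\kappa$ is finite, then $G_\kappa$ is split. If $\kappa$ is infinite, use the density of rational points on the Weil restriction of $X_7$ from $R'\otimes\kappa$. Since $X_7(R')\ne\emptyset$, these points lift simultaneously to some $x\in X_7(R')$. This is because the unipotent radicals of two opposite parabolics generate a group acting transitively on the points over each residue field \cite[XXVI, 5.2]{SGA3}. By openness, $x$ is good on all fibers.

Let $\Sigma$ be the $R$-scheme of reductions of $\cE_x$ to a parabolic of type $7$ such that $\ad\cE_x/\mathfrak p\simeq\cO(-1)^{27}$ on geometric fibers. Here $\mathfrak p$ is the Lie algebra of the reduction. The quotient $\ad\cE_x/\mathfrak p$ is the normal bundle of the corresponding section, and it has no cohomology. So $\Sigma$ is \'etale over $R$. On a geometric fiber, \eqref{adj} forces $\mathfrak p=\cO(1)^{27}\oplus\cO^{79}$, and this reduction exists. Thus each geometric fiber of $\Sigma$ is one point, and $\Sigma=\Spec R$. Evaluating the reduction at $\infty$ gives a point of $X_7(R)$.
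\end{proof}

\section{The Rost invariant over semilocal rings}\label{rings}

Let $n=4$ or $3$. In this section $H^3(-)$ is \'etale cohomology with coefficients in $\mu_n^{\otimes2}$. The following construction is in the spirit of \cite{De} and \cite{EKLV}.

\begin{prop}
There is a natural map $H^1(R,G_0)\to H^3(R)$ on semilocal $\Z[1/n]$-algebras which on fields is, up to sign, $r_2$ for $n=4$ and $r_3$ for $n=3$.
\end{prop}
We denote these maps by $r_2$ and $r_3$ as well. The sign plays no role below.
\begin{proof}
Let $\Gamma$ be a split simple simply connected group. The higher direct images of $\mu_n^{\otimes2}$ along its structure map vanish in degrees $1$ and $2$. In degree $3$ the direct image is $\Z/n$, and homomorphisms act on it by the Dynkin index \cite[\S1]{De}. So a $\Gamma$-torsor $E$ over a connected scheme $Y$ gives an exact sequence
\begin{equation}\label{leray}
0\to H^3(Y)\to H^3(E)\to\Z/n .
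\end{equation}
The last map is onto if $E$ is trivial.

Let $\chi\in H^3(\SL_{56})$ be the class that vanishes at the identity and maps to $1$. By \eqref{leray}, $\chi(gh)=\chi(g)+\chi(h)$. Let $U=\SL_{56}/G_0$, a smooth affine scheme over $\Z[1/n]$. The Dynkin index of $G_0\subset\SL_{56}$ is $12$. So $\chi$ descends to a unique $\rho\in H^3(U)$, and $\rho(gu)=\chi(g)+\rho(u)$.

For semilocal $R$, the set $H^1(R,G_0)$ is the set of $\SL_{56}(R)$-orbits in $U(R)$. That group is generated by elementary matrices, on which $\chi$ vanishes by homotopy invariance. So $\rho$ defines a natural map.

On fields of characteristic $0$ this map is a multiple of the Rost invariant \cite{GMS}. We check over $\mathbb C$ that its order is $n$. The group $\mathrm{CH}^2(BG_0)$ is generated by Chern classes and embeds in $H^4(BG_0,\Z)$, and $\mathrm{CH}^2(U)$ is its quotient by $c_2$ of the $56$-dimensional representation \cite[\S\S3, 14]{To}. All Dynkin indices of representations of $G_0$ are divisible by $12$, so $\mathrm{CH}^2(U)=0$. By the Bloch--Ogus sequence, every unramified class of degree $3$ on $U$ then comes from $H^3(U)=\langle\rho\rangle$. This applies to the relevant component of the Rost invariant of the generic torsor, which has order $n$. Finally $(\Z/n)^\times=\{\pm1\}$.

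The case of positive characteristic follows by lifting to a complete discrete valuation ring, as in \cite[\S9]{GPS}.
\end{proof}

\begin{ntt}\label{points}
Let a split semisimple group act linearly on a free module, and let $W$ be a stable open subscheme with a point over every field. Then every twist of $W$ over a semilocal ring has a point. Indeed, it suffices to find one over each residue field. For an infinite field use density, and over a finite field the torsor is trivial.
\end{ntt}

We view $\Spin_{10}\subset\Spin_{12}\subset G_0$ as derived Levi subgroups. The proof of (1) below is Rost's open orbit argument, see \cite{Ga09}.

\begin{lem}\label{standard}
Let $R$ be semilocal. Let $\zeta\in H^1(R,\Spin_{12})$ have quadratic form $q$ and image $\xi\in H^1(R,G_0)$.
\begin{enumerate}
\item The form $q$ is similar to $q_{a,b,c,d,e}$ for some units $a,\dots,e$. If $\zeta$ comes from $\Spin_{10}$, one can take $d=e=1$.
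\item For any such units, $r_2(\xi)=(a,b,c)+(a,d,e)$. If $3$ is invertible, $r_3(\xi)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\mu$ be the quadratic moment map from a half-spin module to $\mathfrak{so}_{12}$. Normalize it to be $\operatorname{diag}(1,-1)$ at $1+e_1\cdots e_6$. This vector has a dense orbit under $\Gm\times\Spin_{12}$, so $\mu(w)^2$ is a scalar for all $w$. By \ref{points}, $q$ has a skew endomorphism whose square is a unit $a$. Splitting off stable planes gives $q\simeq\pf a\otimes\psi$. The Clifford invariant $(a,\operatorname{disc}\psi)$ is trivial, so $\operatorname{disc}\psi$ is a norm from $R[\sqrt a]$. We may therefore assume $\operatorname{disc}\psi=1$, which gives the first claim.

For $\Spin_{10}$ there is an equivariant quadratic map from a half-spin module to the isotropic cone, nonzero at $1+e_1e_2e_3e_4$. By \ref{points} the form of rank $10$ is isotropic. Scale the remaining form of rank $8$ so that it represents $1$. It then comes from $\Spin_7$. The twisted spin module has a vector of unit length, and the stabilizer of such a line is $\mathrm G_2\times\mu_2$. So the form is the norm of an octonion algebra, that is, some $\pf{a,b,c}$.

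(2) Put $\Lambda=\Z[1/2n]$ and $T=\Spec\Lambda[t_1^{\pm1},\dots,t_7^{\pm1}]$. Lift $q_{t_1,\dots,t_5}$ to a $\Spin_{12}$-torsor on $T$ and multiply it by the class $((t_6),(t_7))$ from the center $\mu_2\times\mu_2$. Over $R$, two $\Spin_{12}$-torsors with similar forms differ by a central class, because these forms have reflections. So $\zeta$ is the fiber at a point $(a,b,c,d,e,*,*)\in T(R)$.

Vector bundles on $T$ are free \cite{Sw}, so the induced $G_0$-torsor comes from a map $T\to U$. The asserted identities for the pullback of $\rho$ hold at the generic point of $T$ by \ref{rost}. It remains to see that $H^3(T)$ embeds in $H^3(\Q(T))$. Now $H^3(T)$ is a sum of groups $H^j(\Lambda,\mu_n^{\otimes(j-1)})$ with $j\le3$. Each embeds in the same group over $\Q$, since $\Lambda$ is principal and the tame symbol map on $K_2(\Q)$ is onto. Iterated residues show that $H^3(T_\Q)$ embeds in $H^3(\Q(T))$.
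\end{proof}

We write $G_{a,b,c,d,e}$ for the group obtained from a lift of $q_{a,b,c,d,e}$. It has a parabolic of type $1$, and one of type $\{1,6,7\}$ if $d=e=1$.

Call a semilocal domain a \emph{model} if it is a localization of a smooth $\Z[1/2]$-algebra.

\begin{lem}[cf.\ \cite{Hoo}]\label{lift}
Let $R$ be connected and semilocal, and let $\xi$ be a torsor under $G_0$ or its subgroup $\E_6$. Then $\xi$ lifts along some homomorphism $O\to R$ from a model. If $r_2(\xi)$ is a given sum of symbols, one can lift the entries to units so that this relation holds over $O$. If $3$ is invertible and $r_3(\xi)=0$, one can arrange this over $O$ too.
\end{lem}
\begin{proof}
Write $R$ as a quotient of a polynomial ring over $\Z[1/2]$, or over $\Z[1/6]$ in the last case. Let $R^h$ be the henselization along the kernel. It is semilocal and a filtered colimit of smooth algebras, hence of models. Units lift to $R^h$. So do points of the smooth affine schemes $U$ and $\SL_{27}/\E_6$, and therefore torsors. Moreover $H^3(R^h)=H^3(R)$ by Gabber's theorem \cite{Gab}. All the data descend to a term of the colimit.
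\end{proof}

\begin{ntt}\label{GrS}
Let $O$ be a model, or a regular semilocal domain containing a field. We use the following case of the Grothendieck--Serre conjecture (\cite[Theorem 1.1]{CF}; see \cite{FP} and \cite{Pa} for rings containing a field):

\emph{If a simple $O$-group has a proper parabolic subgroup, then its generically trivial torsors are trivial.}

Applying this to $\SO(q\perp\HH)$ and cancelling, one sees that generically isometric regular quadratic forms over $O$ are isometric.
\end{ntt}

\section{Applications to the Rost invariant}

\subsection*{Semilocal rings}

\begin{prop}\label{key}
Let $O$ be as in \ref{GrS}, with fraction field $F$. Let $\xi\in H^1(O,G_0)$ satisfy $r_2(\xi_F)=(a,b,c)+(a,d,e)$ for units $a,\dots,e$ of $O$, and put $G={}_\xi(G_0)$.
\begin{enumerate}
\item If $r_3(\xi_F)=0$, then $G\simeq G_{a,b,c,d,e}$.
\item In any case this isomorphism exists over a finite \'etale extension of odd degree.
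\item If $d=e=1$, then $X_7(O)\ne\emptyset$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The two groups are isomorphic over $F$ by Proposition~\ref{field}. Apply \ref{GrS} to the adjoint group of $G_{a,b,c,d,e}$.

(2) The group $G$ has a maximal torus \cite[XIV, 3.20]{SGA3}, which defines a torsor under the Weyl group. Its quotient by a Sylow $2$-subgroup is a finite \'etale extension $O'$ of odd degree. At each generic point of $O'$, the group $G$ is split by an extension of $2$-power degree, so $r_3$ vanishes there. Apply (1) to the components of $O'$.

(3) Combine (2) with Theorem~\ref{springer}.
\end{proof}

\begin{thm}\label{X7}
Let $R$ be a semilocal ring in which $2$ is invertible. For $\xi\in H^1(R,G_0)$, these conditions are equivalent:
\begin{enumerate}
\item $r_2(\xi)$ is a symbol;
\item $X_7(R)\neq\emptyset$;
\item $\xi$ comes from a torsor under the split simply connected group $\E_6$.
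\end{enumerate}
\end{thm}
\begin{proof}
We may assume $R$ connected. Lemma~\ref{lift} and Proposition~\ref{key}(3) give (1)$\Rightarrow$(2). A torsor under a parabolic of type $7$ reduces to the Levi subgroup $\E_6\rtimes\Gm$, and $\operatorname{Pic}R=0$. So (2) and (3) are equivalent.

Assume (3). By Lemma~\ref{lift} we may replace $R$ by a model $O$, with fraction field $F$. Let $\nu$ be the twisted cubic form of rank $27$. By \ref{points} there are vectors $u,v$ such that $f(t)=\nu(tu-v)$ has unit leading coefficient and unit discriminant. Put $O'=O[t]/(f)$. Over $O'$ the vector $tu-v$ is a smooth zero of $\nu$, so the gradient of $\nu$ there is a point of the dual Cayley plane. Hence $\xi_{O'}$ reduces to a derived Levi subgroup of type $\D_5$. These are all conjugate in $G_0$.

By Lemma~\ref{standard}, $\xi_{O'}$ therefore comes from a $\Spin_{12}$-torsor whose form is similar to $\pi'\perp2\HH$, where $\pi'$ is a $3$-fold Pfister form over $O'$. We descend $\pi'$ to $O$.

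By \cite[Theorem 10.10]{GPS}, $r_2(\xi_F)=e_3(\pi)$ for a Pfister form $\pi$ over $F$. It becomes $\pi'$ over $F\otimes O'$. Let $s\colon O'\to O$ take the coefficient of $t^2$. Then $s_*\langle1\rangle\simeq\langle1\rangle\perp\HH$, so $s_*\pi'$ has generic fiber $\pi\perp8\HH$. By \ref{GrS},
\[
(s_*\pi')_{O'}\simeq\pi'\perp8\HH .
\]
Isotropy of quadratic forms over semilocal rings descends along \'etale extensions of odd degree \cite{GN}. Together with Witt cancellation, this gives $s_*\pi'\simeq q\perp8\HH$ with $q_{O'}\simeq\pi'$.

The discriminant and Clifford invariant of $q$ vanish over $O'$, hence over $O$. By Lemma~\ref{standard}(1), $q$ is similar to some $\pf{a,b,c}$ over $O$. By Lemma~\ref{standard}(2), $r_2(\xi)$ and $(a,b,c)$ agree over $O'$. Corestriction shows that they agree over $O$.
\end{proof}

\begin{thm}\label{X1}
Let $R$ be a semilocal ring in which $6$ is invertible. For $\xi\in H^1(R,G_0)$, these conditions are equivalent:
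\begin{enumerate}
\item $r_3(\xi)=0$ and $r_2(\xi)=(a,b,c)+(a,d,e)$ for some units $a,\dots,e$;
\item $X_1(R)\neq\emptyset$;
\item $\xi$ comes from $H^1(R,\Spin_{12})$.
\end{enumerate}
When they hold, ${}_\xi(G_0)\simeq G_{a,b,c,d,e}$ for every choice of units as in \textup{(1)}.
\end{thm}
\begin{proof}
Conditions (2) and (3) are equivalent by reduction to the Levi subgroup, and Lemma~\ref{standard} gives (3)$\Rightarrow$(1). Under (1), Lemma~\ref{lift} and Proposition~\ref{key}(1) give the stated isomorphism on each connected component of $R$, and hence (2).
\end{proof}

Table~\ref{dict} lists the criteria for all vertices. In its last two rows, sufficiency follows from the isomorphism in Theorem~\ref{X1}. For necessity, a point of $X_6$ reduces $\xi$ to $\Spin_{10}\times\SL_2$, hence to $\Spin_{10}$, and Lemma~\ref{standard} applies. A point of $X_i$ with $2\le i\le5$ reduces $\xi$ to a product of special linear groups, so $\xi$ is trivial.

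\begin{table}[hbt]
\begin{tabular}{c|c|c}
$i$ & $r_2(\xi)$ & $r_3(\xi)$\\ \hline
$7$ & a symbol & arbitrary\\
$1$ & a sum of two symbols with a common slot & $0$\\
$6$ & a symbol & $0$\\
$2,3,4,5$ & $0$ & $0$
\end{tabular}
\medskip
\caption{Necessary and sufficient conditions for $X_i(R)\ne\emptyset$, where $R$ is semilocal and $6$ is invertible.}\label{dict}
\end{table}

\begin{cor}\label{regular}
Let $R$ be a regular local ring containing a field of characteristic not $2$, with fraction field $F$. Let $G$ be any $R$-group of type $\E_7$. If $X_7(F)\neq\emptyset$, then $X_7(R)\ne\emptyset$.
\end{cor}
\begin{proof}
The Tits class of $G$ vanishes over $F$, hence over $R$. So $G={}_\xi(G_0)$, and $r_2(\xi_F)=e_3(\pi)$ for a Pfister form $\pi$. Being projective, $X_7$ has a point over $R_{\mathfrak p}$ for every prime $\mathfrak p$ of height one. By Theorem~\ref{X7}, $\pi$ is defined over each such $R_{\mathfrak p}$.

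We now argue as in \cite{CP}. By purity for the Witt group \cite{OP}, the Witt class of $\pi$ comes from $R$. Generically isotropic regular forms over $R$ are isotropic (\cite{PPi}, \cite{Sc}). So $\pi$ is the generic fiber of a form of rank $8$ over $R$, necessarily with trivial discriminant and Clifford invariant. By Lemma~\ref{standard}(1), $\pi\simeq\pf{a,b,c}$ with $a,b,c\in R^\times$. Apply Proposition~\ref{key}(3).
\end{proof}

\subsection*{Fields of dimension three}

\begin{lem}\label{sn}
Assume $\operatorname{cd}_2k\le3$. In the notation of \ref{twist}, suppose that $\operatorname{ind}B\le2$. Then every element of $\Nrd B^\times$ is a spinor norm of $(B,\sigma)$. Hence $G^{S,\lambda}\simeq G$ for all $\lambda\in\Nrd Q^\times\cdot\Nrd B^\times$.
\end{lem}
\begin{proof}
A reduced norm from $B$ has the form $N_{E/k}(y)$, where $E$ splits $B$ and $[E:k]\le2$. Over $E$, the involution $\sigma$ is adjoint to a form $q\in I^2E$ with Clifford invariant $[Q]$. Since $I^4E=0$, the form $\pf y\otimes q$ is Witt equivalent to the $8$-dimensional form $\pf y\otimes\Nrd_Q$. So it is isotropic, and $y$ is a product of two values of $q$. By Merkurjev's norm principle \cite{Me}, norms of spinor norms are spinor norms. The last claim follows from \ref{twist}.
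\end{proof}

\begin{thm}\label{inj}
Let $k$ be a field with $\operatorname{char}k\ne2$ and $\operatorname{cd}_2k\le3$. If $\xi,\xi_1\in H^1(k,G_0)$ satisfy $r(\xi)=r(\xi_1)$ and $r_3(\xi)=0$, then $\xi=\xi_1$.
\end{thm}
\begin{proof}
Let $G$ and $G_1$ be the twisted groups and $r$ their common invariant. We first show that they have isomorphic $\A_1$-subgroups. If one of them is isotropic, then both have split $\A_1$-subgroups by \ref{iso} and Proposition~\ref{field}. So in Steps 1--3 we assume that both are anisotropic.

There is a quadratic field $K=k(\sqrt a)$ over which $G$ has a parabolic of type $7$ (\cite[12.13]{Ga09}, \cite[\S10]{GPS}). Then $r_K$ is a symbol, so both groups have parabolics of type $\{1,6,7\}$ over $K$. By Lemma~\ref{opp}, $G$ has an $\A_1$-subgroup $S'=\SL_1(H)$ with $H=(a,d)$. Let $C$ be the conic of $H$. Since $G_{k(C)}$ is isotropic, Proposition~\ref{field} shows that $G_1$ has a parabolic of type $1$ over $k(C)$.

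Lemma~\ref{opp} for type $7$ gives a torus $T\subset G_1/Z(G_1)$. It is the norm one torus of $K$, and its cocharacters are generated by a conjugate of $\omega_7^\vee$. Let $G^\dagger$ be the twist of $G_1$ by $d\in k^\times/N(K^\times)=H^1(k,T)$. The preimage of $T$ in $G_1$ is the connected double cover of $T$, just as for $\SL_2\to\PGL_2$. So the Tits algebra of $G^\dagger$ is $H$. Also $G^\dagger\simeq G_1$ over $K$ and over $k(C)$.

\emph{Step 1: $G^\dagger$ has a parabolic of type $1$ or an $\A_1$-subgroup $\SL_1(H)$.}
If $G^\dagger$ is isotropic with no parabolic of type $1$, its Tits index is $\{6\}$. The vertex $7$ then gives $\SL_1(H)$.

If $G^\dagger$ is anisotropic, apply Lemma~\ref{descent} to a morphism $C\to X_1$ of least degree. Suppose that $Q=(a,e)$ is not isomorphic to $H$. Then $B$ is Brauer equivalent to the division algebra $(a,de)$. The form $\pf{a,e,\lambda}$ is hyperbolic over $k(C)$. So either $\lambda\in\Nrd Q^\times$, or this form contains $\pf{a,d}$. In the second case, cancelling $\pf a$ gives $x\in K$ and $y\in Q$ with
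\[
\lambda\Nrd y=d-eN(x)=-e\,\bigl(N(x)-de\cdot e^{-2}\bigr).
\]
Here $-e\in\Nrd Q^\times$, and the last factor is a nonzero reduced norm from $(a,de)$. In both cases $\lambda\in\Nrd Q^\times\cdot\Nrd B^\times$. By Lemma~\ref{sn}, $(G^\dagger)^{S,\lambda}\simeq G^\dagger$. This contradicts the minimality of the degree.

\emph{Step 2: $G^\dagger$ has a parabolic of type $1$.}
We may assume that it has an $\A_1$-subgroup $S=\SL_1(H)$. The centralizer is $\Spin(q)$, where $q$ has Clifford invariant $[H]$. Since $G^\dagger_K$ has rank at least $3$, the form $q_K$ is isotropic. Write $q=q_0\perp\beta\pf a$ and put $q'=q_0\perp d\beta\pf a$. Then $q'\in I^3k$, and $q'\simeq q$ over $k(C)$. So $e_3(q')$ and $r$ agree over $k(C)$. By \ref{rost}, $e_3(q')=r(G^{S',\lambda})$ for some $\lambda$.

By Proposition~\ref{field}, $G^{S',\lambda}$ has a parabolic of type $1$. By Lemma~\ref{A2}(1), some quadratic field $L$ splits this group and $H$. Then $q'_L$ and $q_L$ are hyperbolic, so $L$ splits $G^\dagger$. By Lemma~\ref{A2}(2), $S=\SU(h)$ lies in an $\A_2$-subgroup $\SU(h\perp\langle1\rangle)$ of $G^\dagger$, where $h$ has rank $2$.

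Twisting along $S$ by $\lambda'$ replaces $h$ with $\lambda'h$. For a suitable $\lambda'$ the $\A_2$-subgroup becomes quasi-split, so $(G^\dagger)^{S,\lambda'}$ has a rational root subgroup. Since $B$ is split here, Lemma~\ref{sn} gives $(G^\dagger)^{S,\lambda'}\simeq G^\dagger$.

\emph{Step 3: $G_1$ has an $\A_1$-subgroup $\SL_1(H)$.}
Over $\bar k$, the torus $T$ grades the Lie algebra of $G^\dagger$ with weights $-1,0,1$. The root lines of weight $1$ form a variety of dimension $16$, as do those of weight $-1$. Opposite pairs of such lines give a $32$-dimensional family of $T$-stable $\A_1$-subgroups. Each has a curve of root subgroups, and is generated by the $T$-conjugates of a general one. As $\dim X_1=33$, the $T$-conjugates of a general root subgroup of $G^\dagger$ generate a member of this family.

By Step 2 we can choose that root subgroup over $k$. We obtain a split $\A_1$-subgroup on which $T$ acts through an isomorphism onto a maximal torus of $\PGL_2$. Twisting back by $d$ turns it into $\SL_1(a,d)\subset G_1$.

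\emph{Step 4.} In all cases $G$ has an $\A_1$-subgroup $S'=\SL_1(H)$, with $H$ possibly split, that also embeds as an $\A_1$-subgroup of $G_1$. By \ref{sub}, the class of $\xi_1$ in $H^1(k,G)$ comes from some $\zeta\in H^1(k,M)$. Here $M=Z_G(S')=\Spin(B,\sigma)$ with $[B]=[H]$, and $\zeta$ has trivial Rost invariant.

When $\operatorname{cd}_2k\le3$, a skew-hermitian form over a quaternion division algebra is hyperbolic if it lands in $I^4$ over the function field of the conic \cite[Proposition 15]{Be}. For split $H$ we use $I^4k=0$ instead. So $\zeta$ is trivial in $H^1(k,\Or(B,\sigma))$. By Lemma~\ref{orient} it comes from some $(\lambda)\in H^1(k,Z')$. Its Rost invariant $(\lambda)\cup[H]$ vanishes, so $\lambda\in\Nrd B^\times$. By Lemma~\ref{sn}, $\zeta$ is trivial.
\end{proof}

\begin{ex}\label{sharp}
Theorem~\ref{inj} fails in dimension $4$. There is a torsor $\xi$ over $\Q_p(x)$ whose twisted group is anisotropic \cite{Ti90}, and $2r_2(\xi)\ne0$ by \cite[Corollary 10.17]{GPS}. Take an extension $\kappa$ of odd degree killing $r_3(\xi)$. Over $\kappa$ we still have $2r_2(\xi)\ne0$, so the group is anisotropic. By the rational Hilbert--Mumford criterion, its invariant quartic form $f$ in $56$ variables has no nontrivial zero.

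Let $k=\kappa((t))$, so that $\operatorname{cd}_2k=4$. Multiplying $\xi_k$ by the central class $(t)$ preserves the Rost invariant and replaces $f$ with $t^2f$. The nonzero values of $f$ over $k$ have valuation divisible by $4$, and those of $t^2f$ do not. So the two torsors are different.
\end{ex}

\end{document}
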